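# Empty Triangles in Monotone Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harborth found simple drawings of the complete graph $K_n$ with only $2n-4$ empty triangles, and this number is conjectured to be the minimum. In contrast, straight-line, pseudolinear, and convex drawings always have quadratically many. For monotone drawings, in which every edge meets every vertical line at most once, the published bounds range from linear to quadratic.

We determine the order of magnitude for this class. Every monotone drawing of $K_n$ has $\Omega(n\log n)$ empty triangles, and there are monotone drawings with only $O(n\log n)$. In particular, the $2n-4$ conjecture holds for all sufficiently large monotone drawings.

**Keywords:** simple drawing, monotone drawing, empty triangle

## 1 Introduction

The study of empty polygons goes back to a question of Erdős about planar point sets. Its most basic case extends naturally from straight-line segments to curves. A drawing of a graph is *simple* if the edges are simple curves that pass through no vertex, and any two edges meet at most once, in a common endpoint or in a proper crossing. In a simple drawing of $K_n$, any three vertices span a closed curve without self-crossings, called a *triangle*. A triangle is *empty* if its interior or its exterior contains no vertex. In the first case it is *interior-empty*.

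Harborth [12] showed that the drawing now known as the *twisted drawing* of $K_n$ has only $2n-4$ empty triangles. No drawing with fewer is known.

**Conjecture 1.1** (Harborth [12]; Aichholzer et al. [2]). *Every simple drawing of $K_n$ with $n\ge4$ has at least $2n-4$ empty triangles.*

Fulek and Ruiz-Vargas [9] proved that every vertex is incident to two empty triangles, which gives a lower bound of $2n/3$. Aichholzer, Hackl, Pilz, Ramos, Sacristán, and Vogtenhuber [2] improved the bound to $n$ and verified the conjecture for $n\le 8$. García, Tejel, Vogtenhuber, and Weinberger [10] showed that all generalized twisted drawings have exactly $2n-4$ empty triangles.

**Drawings with many empty triangles.** Straight-line drawings behave very differently. They have at least $n^2-o(n^2)$ empty triangles by a result of Bárány and Füredi [6], and Bárány and Valtr [7] constructed examples with at most $1.6196n^2+o(n^2)$. Arroyo, McQuillan, Richter, and Salazar [4] proved quadratic lower bounds for pseudolinear and for convex drawings.

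**Monotone drawings.** A simple drawing is *monotone* if every vertical line meets every edge at most once and contains at most one vertex. These drawings are a standard intermediate class between straight-line drawings and simple drawings. Their minimum number of crossings was determined in [1, 5], Balko, Fulek, and Kynčl [5] characterized them combinatorially, and their recognition is studied in [3].

It is natural to ask whether monotone drawings share the linear behavior of twisted drawings or the quadratic behavior of straight-line drawings. To our knowledge, the best published bounds on their minimum number of empty triangles are the lower bound $n$ from [2] and the quadratic upper bound from [7].

### Our contribution

We show that neither behavior occurs. All logarithms are binary.

**Theorem 1.2.** *The minimum number of empty triangles in a monotone drawing of $K_n$ is $\Theta(n\log n)$.*

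In Section 2 we group the edges at each vertex into bundles that are separated by empty triangles. In Section 3 we show that at most $2^{O(t)}$ vertices are incident to at most $t$ empty triangles (Theorem 3.1). This gives the lower bound, and with it Conjecture 1.1 for sufficiently large monotone drawings (Corollary 3.3). The conjecture remains open for general simple drawings. In Section 4 we construct monotone drawings with $O(n\log n)$ empty triangles (Theorem 4.1).

## 2 Profiles and bundles

Throughout, the vertices of a monotone drawing are labeled $1,\dots,n$ from left to right. We write $[i,k]$ for the set of vertices from $i$ to $k$. The *profile* of an edge $ik$ with $i<k$ is the function $h_{ik}\colon[i,k]\to\{-1,0,+1\}$ that is $0$ at $i$ and $k$, is $+1$ at the vertices that the edge passes above, and is $-1$ at the vertices that it passes below. We abbreviate $\pm1$ as $\pm$.

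**Observation 2.1.** *A triangle $i<j<k$ is interior-empty if and only if $h_{ik}$ agrees with $h_{ij}$ strictly between $i$ and $j$, and with $h_{jk}$ strictly between $j$ and $k$. At most $n-2$ triangles have an empty exterior, since such a triangle must use both $1$ and $n$.*

The edges that leave a vertex $v$ to the right do not cross, so they are linearly ordered from top to bottom. The same holds for the edges that leave $v$ to the left.

For each interior-empty triangle whose leftmost or rightmost vertex is $v$, we place one *cut* in the corresponding order, anywhere between the two edges of the triangle at $v$. The cuts split the two orders into intervals, which we call the *right bundles* and the *left bundles* of $v$. Let $t(v)$ be the number of interior-empty triangles whose leftmost or rightmost vertex is $v$. Then $v$ has at most $t(v)+2$ bundles.

**Lemma 2.2.** *Let $i<j<k$. Then $ij$ and $ik$ lie in different bundles of $i$, or $ik$ and $jk$ lie in different bundles of $k$.*

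*Proof.* If the triangle $ijk$ is interior-empty, then its own cut separates $ij$ from $ik$. Otherwise we may assume by symmetry that it has an interior vertex to the left of $j$. Let $p<q$ be the two leftmost vertices among $j$ and the interior vertices. Then $p<q\le j$.

Consider the closed region between $ij$ and $ik$ over the horizontal range from $i$ to $j$. The edges $ip$ and $iq$ stay in this region, because they cannot cross $ij$ or $ik$. The edge $pq$ has both endpoints in the region. It crosses $ik$ an even number of times, hence not at all. It does not cross $ij$ either, by the same argument if $q\neq j$ and by adjacency if $q=j$.

Thus the triangle $ipq$ lies in the region, and it is interior-empty by the choice of $p$ and $q$. Its cut at $i$ lies between $ip$ and $iq$, and therefore between $ij$ and $ik$. ∎

## 3 Many empty triangles

In this section we prove the lower bound in the following stronger form.

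**Theorem 3.1.** *In every monotone drawing of $K_n$ and for every integer $t\ge0$, at most $2^{240(t+2)}$ vertices $v$ satisfy $t(v)\le t$.*

Lemma 2.2 resembles the absence of monochromatic triangles in an edge coloring. The classical argument for multicolor Ramsey numbers [11] discards one color at the cost of a factor $t$, and this only leads to a bound of the form $2^{O(t\log t)}$. We instead discard $s$ bundles at once, at the cost of a factor $2^{O(s)}$. The idea of discarding many colors in one step, after passing to a part of low geometric complexity, comes from Fox, Pach, and Suk [8], who used it for colorings of bounded VC-dimension. Our bundles are defined separately at each vertex and we have no bound on a VC-dimension, so we give a direct argument.

The *guide* of a bundle of $v$ is the edge of the bundle whose other endpoint is farthest from $v$ in the left-to-right order. We call that endpoint the *end* of the guide. For a set $X$ of vertices and $v\in X$, the *weight* $w_X(v)$ is the sum of

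- the number of bundles of $v$ that contain an edge from $v$ to $X$, and
- the number of guides of $v$ whose end lies in $[\min X,\max X]$.

Neither term increases when $X$ shrinks, and $0\le w_X(v)\le 2(t(v)+2)$.

**Lemma 3.2.** *For every set $X$ of at least two vertices there are an integer $s\ge1$ and a set $X'\subseteq X$ with $|X'|\ge 2^{-120s}|X|$ such that $w_{X'}(v)\le w_X(v)-s$ for all $v\in X'$.*

*Proof.* Split $X$ into its leftmost $\lfloor |X|/2\rfloor$ vertices $X_1$ and the remaining vertices $X_2$. Both parts have size at least $|X|/3$. Call a vertex of one part *short* if one of its guides ends in the interval spanned by the other part.

If at least half of the vertices of some part are short, let $X'$ consist of these vertices. The second term of their weight drops, so $s=1$ works. Otherwise, let $L\subseteq X_1$ and $R\subseteq X_2$ be the sets of vertices that are not short. Both have size at least $|X|/6$.

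For an edge $e=yv$ with $y\in L$ and $v\in R$, let $\alpha(e)$ be the fraction of $R$ that is joined to $y$ by the bundle of $y$ containing $e$. Let $\beta(e)$ be the fraction of $L$ that is joined to $v$ by the bundle of $v$ containing $e$. After exchanging left and right if necessary, the set $P_0$ of edges with $\alpha(e)\le\beta(e)$ has size at least $|L||R|/2$.

**Zones.** Fix $v\in R$ and consider only those bundles of $v$ that contain an edge to $L$. Since $v$ is not short, their guides end to the left of all of $L$. The *zone* $Z(B)$ of such a bundle $B$ is the set of vertices of $L$ that lie below the guide of the next such bundle above $B$, and above the guide of the next such bundle below $B$. A missing neighbor imposes no condition.

The edges at $v$ do not cross. Hence $yv\in B$ implies $y\in Z(B)$ for $y\in L$, and every vertex of $L$ lies in at most two zones of $v$.

Call $B$ *dense* if it contains at least $|Z(B)|/8$ edges of $P_0$. The other bundles of $v$ contain at most $2|L|/8$ edges of $P_0$ in total. Summing over $v\in R$, at least $|L||R|/4$ edges of $P_0$ lie in dense bundles.

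The value of $\beta$ is the same for all edges from $L$ in one such bundle. Since $\sum_{j\ge0}\frac1{(j+1)(j+2)}=1$, there is an integer $j\geq 0$ with the following property. Put $r=2^j$, and call a bundle *selected* if it is dense and satisfies $\frac1{2r}<\beta\le\frac1r$. Then the set $P$ of edges of $P_0$ in selected bundles has size $\delta|L||R|$, where
$$\delta\ge\frac1{4(j+1)(j+2)}.$$
Every $v\in R$ has fewer than $2r$ selected bundles, and every edge of $P$ has $\alpha\le 1/r$. Moreover, the zones of all selected bundles have total size at most $8|P|$.

**Sampling.** Choose $v_1,\dots,v_r\in R$ independently and uniformly at random. For $y\in L$ define two numbers:

- $q_y$ is the number of pairs $(a,B)$ such that $B$ is a selected bundle of $v_a$ and $y\in Z(B)$.
- $g_y$ is the number of bundles of $y$ that contain an edge $yv_a\in P$.

The bound on the zones gives
$$\mathbb E\sum_{y\in L}q_y\le \frac r{|R|}\cdot 8|P|=8\delta r|L|.$$

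Suppose that a bundle of $y$ contains $p|R|$ edges of $P$. Then $p\le 1/r$, so the bundle is counted in $g_y$ with probability $1-(1-p)^r\ge rp/2$. Therefore $\mathbb E\sum_y g_y\ge\delta r|L|/2$, and we can fix a sample with
$$\sum_{y\in L}\Bigl(g_y-\frac{q_y}{32}\Bigr)\ge\frac{\delta r|L|}4 .$$
Every summand is at most $r$. Hence the set $Y$ of all $y\in L$ with $g_y\ge \delta r/8+q_y/32$ has size at least $\delta|L|/8$.

**The set $X'$.** The zones of the selected bundles of $v_1,\dots,v_r$ are defined by at most $m=4r^2$ guides. These guides traverse the whole vertical strip spanned by $L$, and any two of them cross at most once. A sweep through the strip shows that at most $1+m+\binom m2\le16r^4$ patterns of lying above or below the guides occur.

Keep the vertices of $Y$ with the most frequent pattern. For all of them, $q_y$ counts the same pairs $(a,B)$. Let $q$ be the number of these pairs. For each remaining vertex $y$ and each of the $q$ pairs, record whether $yv_a\in B$. Let $X'$ consist of the vertices with the most frequent record. Then
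$$|X'|\ge\frac{|Y|}{16r^4\,2^q}\ge\frac{\delta\,|X|}{768\,r^4\,2^q}.$$

Put $s=\lceil\delta r/8+q/32\rceil\ge1$ and let $y\in X'$. Then $g_y\ge s$. We claim that none of the $g_y$ bundles counted at $y$ contains an edge to $X'$.

Suppose that $yv_a\in P$ and $yy'$ lie in the same bundle of $y$, where $y'\in X'$. Then $y<y'<v_a$. Let $B$ be the bundle of $v_a$ that contains $yv_a$. It is selected and $y\in Z(B)$, so $(a,B)$ is one of the $q$ pairs. Since $y$ and $y'$ have the same record, $y'v_a\in B$. This contradicts Lemma 2.2.

Each of these bundles does contain an edge to $X$. Consequently, $w_{X'}(y)\le w_X(y)-s$.

It remains to bound the loss in terms of $s$. Clearly $q\le32s$. We also have $j\le 12s$. This is immediate for $j\le12$, and for $j\ge13$ it follows from
$$s\ge \frac{2^j}{32(j+1)(j+2)}\ge \frac j{12}.$$
Using $1/\delta\le2^{2j+3}$, we obtain
$$\log\frac{|X|}{|X'|}\le 13+6j+q\le120s. \qquad ∎$$

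*Proof of Theorem 3.1.* We show by induction on $w\geq 0$ that $|X|\le2^{120w}$ whenever all weights $w_X(v)$ are at most $w$. This is clear for $|X|\le1$. Otherwise Lemma 3.2 gives a nonempty set $X'$ whose weights are at most $w-s$, and hence
$$|X|\le2^{120s}|X'|\le2^{120s}\,2^{120(w-s)}=2^{120w}.$$
Apply this to $X=\{v: t(v)\le t\}$ and $w=2(t+2)$. ∎

**Corollary 3.3.** *Every monotone drawing of $K_n$ has at least $\frac1{960}n\log n-O(n)$ empty triangles. In particular, Conjecture 1.1 holds for monotone drawings if $n$ is sufficiently large.*

*Proof.* By Theorem 3.1, at least half of the vertices satisfy $t(v)\ge\frac1{240}\log n-O(1)$. Every interior-empty triangle is counted exactly twice in $\sum_v t(v)$. ∎

## 4 Drawings with few empty triangles

We now show that Corollary 3.3 is best possible up to a constant factor.

**Theorem 4.1.** *For every $n\ge3$ there is a monotone drawing of $K_n$ with $O(n\log n)$ empty triangles.*

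We specify the drawing by its profiles, following the approach of [5]. For two edges $e$ and $f$, let $I$ be the intersection of the domains of their profiles, and consider the sequence
$$D(x)=h_e(x)-h_f(x),\qquad x\in I.$$
We ignore zeros when counting its sign changes. The two edges are *compatible* if $D$ has at most one sign change, and none if $e$ and $f$ share an endpoint.

**Lemma 4.2.** *Every family of pairwise compatible profiles for the edges of $K_n$ is realized by a monotone drawing.*

*Proof.* Draw the edges as $x$-monotone curves in general position with the prescribed profiles and with as few crossings as possible. Two consecutive common points of two edges bound a lens. If such a lens contained no vertex, we could exchange its two arcs and perturb them. This would preserve all profiles and reduce the number of crossings. Hence every lens contains a vertex.

The difference $D$ is nonzero at these vertices. It is also nonzero at each end of $I$ that is not a common endpoint. Thus every crossing of $e$ and $f$ causes a sign change of $D$, and compatibility implies that the drawing is simple. ∎

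**The construction.** Let $N=6(2^d-1)$. Partition $[1,N]$ into $2^d-1$ consecutive *blocks* of six vertices each. The *color* $c(x)$ of a vertex $x$ is $+$ if $x$ is odd and $-$ if $x$ is even. So the first vertex of each block has color $+$ and the last has color $-$.

We view the blocks, from left to right, as the nodes of a complete binary tree in symmetric order. The *level* of a block is its height in this tree. For a block $M$, let $T(M)$ be the interval of vertices in the subtree rooted at $M$. The *left spine* of a subtree is the path from its root to its leftmost leaf.

The *top* of an edge $ik$ is the lowest common ancestor of the blocks of $i$ and $k$. Equivalently, it is the unique block of highest level that meets $[i,k]$. A *through edge* has no endpoint in its top. For every other edge we fix an endpoint in its top as its *anchor*. If both endpoints qualify, the choice is arbitrary.

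Let $ik$ with $i<k$ have top $M$. The edge is *exceptional* in the following two cases.

- **(E1)** The vertex $i$ is the last vertex of $M$, and $c(k)=-$. The *gate* of $ik$ is the leftmost ancestor of the block of $k$ that lies strictly between $M$ and that block. The profile is $+$ before the last vertex of the gate, and $-$ from that vertex on. If there is no gate, the profile is $+$ throughout.
- **(E2)** The vertex $k$ is the first vertex of $M$, and $c(i)=+$. The *gate* is the rightmost ancestor of the block of $i$ that lies strictly between that block and $M$. The profile is $+$ up to and including the first vertex of the gate, and $-$ afterwards. If there is no gate, the profile is $-$ throughout.

All other edges are *regular*. For $i<x<k$ their profile is
$$
h_{ik}(x)=\begin{cases}
c(i)&\text{if $x$ is to the left of $M$,}\\
c(k)&\text{if $x$ is to the right of $M$,}\\
c(x)&\text{if $x\in M$ and $ik$ is a through edge,}\\
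c(x)&\text{if $x$ is the first or the last vertex of $M$,}\\
-c(w)&\text{for all other $x\in M$, where $w$ is the anchor.}
\end{cases}
$$

These rules are invariant under reversing the vertex order and negating all signs. We refer to this as *symmetry*.

In case (E1), the gate lies on the left spine of the right subtree of $M$. It exists unless the block of $k$ itself lies on this spine. If the gate $G$ exists, then $[i+1,k]\subseteq T(G)$.

**Observation 4.3.** *If $c(i)=c(k)$, then $h_{ik}$ takes the value $-c(i)$.*

Indeed, a through edge takes both values in its top. Any other regular edge of this kind takes the value $-c(i)$ at the neighbor of its anchor in $[i,k]$. An exceptional edge also takes this value next to its anchor.

**Lemma 4.4.** *The profiles defined above are pairwise compatible.*

*Proof.* We may assume $|I|\ge2$. We repeatedly use the following fact.

> $(\ast)$ If one of the edges has at most one endpoint in $I$, and its profile is constant on the rest of $I$, then the two edges are compatible.

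To see this, note that $D$ has no sign change apart from that endpoint, which is an end of $I$. If the edges share an endpoint, then it is this one, and $D$ vanishes there.

Since the two domains intersect, the tops are equal or one is an ancestor of the other. If a regular edge has the strictly higher top, then $(\ast)$ applies to it. Three cases remain.

**Case 1: Both edges are regular and have the same top $M$.**

*(a) Both edges extend beyond $M$ on the same side.* By symmetry this is the right side. To the right of $M$, both profiles are constant up to their endpoints. There $D$ has no sign change, and it vanishes if the right endpoints coincide.

Let $i\le j$ be the left endpoints of $e$ and $f$, and consider the remaining part of $I$. If $i=j$, then $D$ vanishes on it. Otherwise all nonzero values of $D$ on it have the same sign:

- If $j$ is to the left of $M$, the sign is $c(i)$.
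- If $j\in M$ and $i\notin M$, the sign is $c(j)$.
- If $i,j\in M$, the sign is $-c(i)$, unless $j$ is the last vertex of $M$. In that case the part is a single vertex.

Hence the edges are compatible. In the remaining subcases we have $I\subseteq M$.

*(b) The edge $e$ is a through edge.* Then both endpoints of $f$ lie in $M$. Let $w$ be the anchor of $f$. The difference $D$ has sign $c(w)$ at $w$, and sign $c(w)$ or zero at all inner vertices of $I$. So there is at most one sign change, and the edges share no endpoint.

*(c) Neither edge is a through edge.* Both profiles are constant on the inner vertices of $I$. If they agree there, or if there are no inner vertices, then $D$ is nonzero only at the ends of $I$, and we are done.

Otherwise we may assume that $h_e=+$ and $h_f=-$ on the inner vertices. A negative value of $D$ is then possible in only two ways. Either $e$ passes the last vertex of $M$ and $f$ ends there, or $f$ passes the first vertex of $M$ and $e$ starts there. By symmetry, consider the first situation.

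The anchor of $f$ has color $+$, so it is not the last vertex of $M$. Hence $f$ lies within $M$, which rules out the second situation. The anchor of $e$ is its left endpoint and has color $-$, so the edges share no endpoint. Since $D$ changes sign exactly once, they are compatible.

**Case 2: The edge $e$ is exceptional, the edge $f$ is regular, and the top of $f$ is not higher than the top of $e$.**

By symmetry, $e=au$ is of type (E1), where $a$ is the last vertex of its top $M$ and $c(u)=-$. Let $\ell$ be the right endpoint of $f$.

*(a) The top of $f$ is $M$.* If $c(\ell)=-$, then $f$ starts to the left of $a$, because it is regular. Its profile is $-$ on $I\setminus\{\ell\}$, and $(\ast)$ applies.

Suppose that $c(\ell)=+$. To the right of $a$ we have $D\le0$, except if $\ell<u$ and $h_e(\ell)=+$. In this exceptional situation $D$ vanishes strictly between $a$ and $\ell$. Either way, there is no sign change to the right of $a$. The only possible common endpoint is $a$, and then $D(a)=0$.

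*(b) The top of $f$ is in the right subtree of $M$.* If $h_e$ is constant on $I\setminus\{u\}$, then $(\ast)$ applies. Otherwise $e$ has a gate $G$, and $I$ contains the last two vertices of $G$. The top of $f$ is therefore $G$ or an ancestor of $G$. In the latter case $(\ast)$ applies to $f$, since $I\subseteq T(G)$.

So let $G$ be the top of $f$, and let $b$ be the last vertex of $G$. We have $D\ge0$ before $b$, and $h_e=-$ from $b$ up to $u$, excluding $u$ itself. If $\ell\ge u$ and $c(\ell)=-$, then $D\ge0$ throughout $I$. This covers the only possible common endpoint, $\ell=u$. In all other cases $D\le0$ from $b$ on, so there is at most one sign change.

**Case 3: Both edges are exceptional.**

Apart from the endpoints, each profile is constant or jumps once from $+$ to $-$. A jump takes place between two consecutive vertices of the gate. Assume that $(\ast)$ does not apply. Then each edge either jumps within $I$, or has no gate and has both endpoints in $I$. The latter holds for at most one of the two edges.

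The domain of an exceptional edge contains only one vertex of its top. If the edge has a gate, then all other blocks that meet its domain lie in the subtree rooted at the gate.

*(a) Both edges jump within $I$.* Each gate lies in the subtree rooted at the other, so the gates coincide. If the edges are of the same type, they jump at the same place, and $D$ is nonzero only at the ends of $I$.

If $e$ is of type (E1) and $f$ is of type (E2), then $f$ jumps earlier than $e$. Moreover, $I$ starts at the left endpoint of $f$ and ends at the right endpoint of $e$, on opposite sides of the gate. Hence $D\ge0$ throughout.

*(b) The edge $e$ has no gate and $f$ jumps within $I$.* By symmetry, $e=au$ is of type (E1) with top $M$. The gate of $f$ lies in the right subtree of $M$, and the domain of $f$ contains $a\in M$. Hence $M$ is also the top of $f$, and $f$ starts at $a$. We have $D(a)=0$ and $D\ge0$ on the inner vertices of $I$. Finally, $D(u)>0$, because $f$ has jumped by then. ∎

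It remains to count the empty triangles.

**Lemma 4.5.** *For every block $M$, there are $O(|T(M)|)$ interior-empty triangles $i<j<k$ such that $M$ is the top of $ik$.*

*Proof.* We use Observation 2.1 and distinguish the position of $j$.

**Case 1: $j\in M$.** There are $O(|T(M)|)$ triangles with two vertices in $M$. So assume that $i,k\notin M$, which makes $ik$ a through edge.

If $j$ is among the first three vertices of $M$, then $jk$ is regular and
$$h_{jk}(j+2)=-c(j)\ne c(j)=h_{ik}(j+2).$$
Otherwise the same holds for $ij$ at the vertex $j-2$. Hence no such triangle is interior-empty.

By symmetry, we may now assume that $j$ and $k$ lie in the right subtree of $M$. We denote its vertex set by $S$.

**Case 2: $i$ is not the last vertex of $M$.** The edges $ij$ and $ik$ are regular, and their profiles on $S$ are $c(j)$ and $c(k)$, respectively. Thus $h_{jk}$ equals $c(k)$ at all inner vertices, and Observation 4.3 gives $c(j)\ne c(k)$. Since $h_{ij}$ and $h_{ik}$ agree before $j$, the vertex $j$ is the first vertex of $S$. In particular, $c(j)=+$, $c(k)=-$, and the block of $j$ is a leaf.

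If $k$ were outside this block, then $jk$ would be regular, with its top to the right of the block. This would give $h_{jk}(j+1)=+\ne c(k)$. So there are at most three choices for the pair $(j,k)$, and at most $|T(M)|$ choices for $i$.

**Case 3: $i$ is the last vertex of $M$.** We claim that the top of $jk$ lies on the left spine of $S$ and contains $j$ or $k$. The claim suffices, because the subtrees rooted on this spine have total size at most $2|S|$. Hence at most $12|S|$ pairs $(j,k)$ satisfy the claim.

Suppose first that $ik$ has no gate, that is, it is regular or it is exceptional without a gate. Then $h_{ik}$ is $+$ at all inner vertices, and so are $h_{ij}$ and $h_{jk}$. In particular, $jk$ is not a through edge. By Observation 4.3, one of $j$ and $k$ has color $-$. Its edge to $i$ is exceptional and has no gate, so its block lies on the spine. The top of $jk$ is this block or one of its ancestors in $S$, which proves the claim.

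Now suppose that $ik$ has a gate $G$. There are three possible positions for $j$.

- If $j$ is to the left of $G$, then $jk$ is a through edge with top $G$. Its profile is $-$ at the second vertex of $G$, where $h_{ik}$ is $+$. This is impossible.
- If $j$ is to the right of $G$, then $h_{jk}$ is $-$ at all inner vertices, so $c(j)=+$ by Observation 4.3. Then $h_{ij}$ is $+$ at the last vertex of $G$, where $h_{ik}$ is $-$. This is impossible as well.
- If $j\in G$, then $G$ is the top of $jk$, and the claim holds. ∎

*Proof of Theorem 4.1.* Choose $d$ minimal with $N\ge n$, so that $N=O(n)$. By Lemmas 4.2 and 4.4, the profiles are realized by a monotone drawing of $K_N$. Every vertex lies in at most $d$ of the sets $T(M)$. Lemma 4.5 therefore bounds the number of interior-empty triangles by $O(dN)$.

Restrict the drawing to the vertices $1,\dots,n$. This creates no new interior-empty triangle, since all deleted vertices lie to the right of the remaining ones. By Observation 2.1, at most $n-2$ further triangles are empty. ∎

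Corollary 3.3 and Theorem 4.1 together prove Theorem 1.2.

## 5 Conclusion

We determined the minimum number of empty triangles in monotone drawings of $K_n$ up to a constant factor. We made no attempt to optimize the constants. As a result, Corollary 3.3 confirms Conjecture 1.1 only for very large $n$, and the conjecture is still open for monotone drawings of moderate size.

In our construction, the vertices of the root block are incident to linearly many empty triangles. Theorem 3.1 only forces logarithmically many at a typical vertex. It would be interesting to know whether there are monotone drawings in which every vertex is incident to $O(\log n)$ empty triangles.

The lower bound relies on the left-to-right order and fails for twisted drawings. In particular, large twisted drawings cannot occur as subdrawings of monotone drawings. We believe that they are the only obstruction.

**Conjecture 5.1.** *For every $k$ there is a constant $c_k>0$ such that every simple drawing of $K_n$ without a twisted subdrawing on $k$ vertices has at least $c_k\,n\log n$ empty triangles.*

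By Theorem 4.1, this bound would be best possible for all sufficiently large $k$.
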